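\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}

\providecommand{\keywords}[1]{{\small\textbf{\textit{Keywords---}} #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R[1]{\mathbb{R}^{#1}}
\newcommand{\Cech}{\operatorname{\textnormal{\v{C}}}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\Near}{\operatorname{Near}}
\newcommand{\ch}{\operatorname{ch}}

\title{Relative persistent homology from complexes of almost optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Given \(n\) points \(X\) in \(\R{d}\) and a subset \(A\), the relative
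  Delaunay-\v{C}ech complex of Blaser and Brun represents the relative
  \v{C}ech filtration with \(O(n^{\lceil (d+1)/2\rceil})\) simplices. For even
  \(d\) this exceeds the bound for the alpha complex by a factor of \(n\). We
  show that \(O(n)\) simplices suffice in the plane, and that
  \(O(n^{d/2}\log\log n)\) suffice in every even dimension. The first bound is
  optimal and the second is optimal up to the factor \(\log\log n\). Our
  complexes represent the inclusion of the two \v{C}ech filtrations exactly,
  up to homotopy, and the points need not be in general position.
\end{abstract}

\keywords{topological data analysis, relative homology, alpha complex, nerve,
  random sampling}

\section{Introduction}\label{sec:intro}

The alpha complex of \(n\) points in \(\R{d}\) carries their persistent homology
and has \(O(n^{\lceil d/2\rceil})\) simplices. It is not monotone in the point
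set, so comparing a point cloud \(X\) with a subset \(A\) calls for a larger
complex. We ask how much larger it has to be.

Blaser and Brun \cite{BB} place the two sets on parallel hyperplanes in
\(\R{d+1}\) and use the Delaunay complex of the result. Their main theorem gives
a complex equivalent to the relative \v{C}ech complex with
\(O(n^{\lceil (d+1)/2\rceil})\) simplices.\footnote{In the first version of
  \cite{BB} the ceiling is printed as a factor. The upper bound theorem used
  there gives it as an exponent, and the linear reading is false for
  \(d\ge3\).} The coupled alpha complex of Reani and Bobrowski \cite{RB} and the
incremental Delaunay complex of Alonso, Kerber, Lam and Lesnick \cite{AKLL} come
with the same bound. Chromatic alpha and Delaunay-\v{C}ech complexes
\cite{CDES,NCBJ} extend the construction to more subsets. Biswas and others
\cite{BCDES} obtain expected size \(O(n^{\lceil d/2\rceil})\) when the subsets
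are random. For arbitrary subsets, however, the constructions in
\cite{BB,RB,CDES,NCBJ} record the overlay of two Voronoi diagrams, which can
have quadratic size already in the plane. We know of no exact construction with
a better worst-case bound than that of \cite{BB}.

This paper makes three contributions.
\begin{enumerate}
\item We reduce the problem to covering the region between two nested convex
  polyhedra by convex sets, where only part of the nerve has to be kept.
\item In the plane we construct a complex of linear size.
\item In even dimensions \(d\ge4\) we lower the exponent from \(d/2+1\) to the
  optimal value \(d/2\).
\end{enumerate}

\begin{theorem}\label{thm:main}
  Fix \(d\ge1\). Let \(\emptyset\ne A\subseteq X\subseteq\R{d}\) be finite, with
  cardinalities \(n_A\) and \(n_X\). There are a filtered simplicial pair
  equivalent to \((\Cech(X),\Cech(A))\) and a filtered simplicial complex
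  equivalent to the relative \v{C}ech complex \(\Cech(X,A)\), each with
  \[
    \begin{cases}
      O(n_X) & \text{simplices if \(d=2\),}\\
      O\bigl(n_X^{d/2}+n_A^{d/2}\log\log(n_A+2)\bigr)
        & \text{simplices if \(d\ge4\) is even,}\\
      O\bigl(n_X^{(d+1)/2}\bigr) & \text{simplices if \(d\) is odd.}
    \end{cases}
  \]
  In every dimension, \(\Omega(n_X^{\lceil d/2\rceil})\) simplices are necessary
  for both in the worst case.
\end{theorem}

The new statements are the two upper bounds for even \(d\). The bound for odd
\(d\) is that of \cite{BB,RB}, and the lower bound follows directly from a
theorem of Edelsbrunner and Pach \cite{EP}. For even \(d\ge4\) we reach the
optimal order \(n_X^{d/2}\) when \(n_A\le n_X/(\log\log n_X)^{2/d}\). We have not
been able to decide whether the factor \(\log\log\) can be removed for larger
\(A\). Our complexes have auxiliary vertices, and we make no claim about
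running times.

The planar construction adapts an idea from mesh generation. Bern \cite{Bern}
triangulated the region between nested convex polytopes in \(\R{3}\) with
\(O(n\log n)\) tetrahedra. Chazelle and Shouraboura \cite{CS} reached \(O(n)\)
with Steiner points, and we take from them the strategy of simplifying both
polytopes at once. We prove the version that we need. In higher dimensions we
use the random sampling technique of Clarkson and Shor \cite{ClSh}.

\Cref{sec:relative} fixes definitions and proves the lower bound.
\Cref{sec:nerves} develops the topological tools, and \cref{sec:graphs}
translates the problem to convex polyhedra. We treat the plane in
\cref{sec:plane} and the other even dimensions in \cref{sec:even}.

\section{Relative Persistent Homology}\label{sec:relative}

For \(t\ge0\), the complex \(\Cech_t(X)\) consists of the non-empty subsets of
\(X\) that fit in a closed ball of radius \(t\). Our simplicial filtrations have
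finitely many steps, so using open balls as in \cite{BB} only replaces
\(\le t\) by \(<t\). A \emph{filtered simplicial pair} \((K,L)\) is a finite
filtered complex \(K\) with a subcomplex \(L\), filtered by \(L_t=L\cap K_t\). We
write \(\#K\) for the number of simplices. Implied constants depend only on
\(d\).

Two filtered spaces are \emph{equivalent} if they are connected by a zigzag of
maps that are natural in \(t\) and are homotopy equivalences for each \(t\). For
pairs we require this on both members. Equivalent pairs have the same relative
persistent homology, and also the same image, kernel and cokernel persistence.

The relative \v{C}ech complex \(\Cech(X,A)_t\) is the union of \(\Cech_t(X)\) and
the full simplex on \(A\). Collapsing that simplex shows that it is equivalent
to \(|\Cech_t(X)|/|\Cech_t(A)|\), and hence to the mapping cone of the
inclusion. Thus, if \((K,L)\) is equivalent to \((\Cech(X),\Cech(A))\), attaching
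a cone on \(L\) to \(K\) gives a complex equivalent to \(\Cech(X,A)\) with at
most \(2\#K+1\) simplices. It therefore suffices to construct the pair.

By \cite[Main Theorem]{EP}, there are sets \(X\) of \(n\) points in \(\R{d}\) and
radii \(t\) for which the Betti number of \(\Cech_t(X)\) in degree
\(\lceil d/2\rceil-1\) is \(\Omega(n^{\lceil d/2\rceil})\). If \(A\) is a single
point, then \(\Cech(X,A)=\Cech(X)\). A complex has at least as many simplices as
any of its Betti numbers, so the lower bound in \cref{thm:main} follows.

\section{Partial Nerves}\label{sec:nerves}

Put \(D=d+1\). Polytopes are compact and convex. A \emph{labelled complex} is a
finite simplicial complex \(K\) with a polytope \(U_v\subseteq\R{D}\) for each
vertex \(v\), such that the \emph{label} \(U_\sigma=\bigcap_{v\in\sigma}U_v\) of
each simplex is non-empty. Subcomplexes inherit their labels. The \emph{fibre}
of \(K\) at \(y\in\R{D}\) is
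\[
  K(y)=\{\sigma\in K\mid y\in U_\sigma\}.
\]
We call \(K\) a \emph{partial nerve of} \(G=\bigcup_vU_v\) if \(K(y)\) is
contractible for every \(y\in G\). The full nerve of a family of polytopes is an
example. Intersecting all labels with a convex polyhedron \(C\), and discarding
simplices whose labels become empty, gives a partial nerve of \(G\cap C\).

\begin{lemma}\label{lem:nerve}
  Let \(K\) be a partial nerve of \(G\), let \(C\) be a closed convex
  semialgebraic set, and put
  \(K_C=\{\sigma\in K\mid U_\sigma\cap C\ne\emptyset\}\). Then the projections
  \[
    |K_C|\longleftarrow\bigcup_{\sigma\in K}|\sigma|\times(U_\sigma\cap C)
    \longrightarrow G\cap C
  \]
  are homotopy equivalences. They commute with inclusions in \(C\) and in \(K\).
\end{lemma}
\begin{proof}
  By Smale's theorem \cite{Smale}, a continuous surjection between compact
  triangulable spaces with contractible triangulable fibres is a homotopy
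  equivalence. The three spaces are compact and semialgebraic, hence
  triangulable. The left map has the convex fibre \(U_\sigma\cap C\) over each
  interior point of \(\sigma\). The right map has fibre \(|K(y)|\) over \(y\).
\end{proof}

We combine partial nerves in two ways. First, let \(K\star K'\) be the
subcomplex of the join of \(K\) and \(K'\) formed by the simplices with non-empty
label. Its fibres are the joins of \(K(y)\) and \(K'(y)\). If \(K\) and \(K'\) are
partial nerves of \(G\) and \(G'\), then \(K\star K'\) is therefore a partial
nerve of \(G\cup G'\).

Second, a \emph{morphism} of labelled complexes is a simplicial map \(\iota\)
with \(U_v\subseteq U_{\iota(v)}\) for all \(v\). Let \(j\mapsto K_j\) be a
functor from a finite poset \(J\) to labelled complexes, with morphisms
\(\iota_{jj'}\) for \(j\le j'\). Order the pairs \((j,\sigma)\), where
\(\sigma\in K_j\), by
\[
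  (j,\sigma)\le(j',\sigma')\iff j\le j'\text{ and }
  \sigma'\subseteq\iota_{jj'}(\sigma).
\]
We write \(\hocolim K_j\) for the order complex of this poset, with the vertex
\((j,\sigma)\) labelled \(U_\sigma\). The label of a chain is that of its least
element. The barycentric subdivision of each \(K_j\) is a subcomplex. In our
applications the height of \(J\) and the dimensions of the \(K_j\) are bounded
in terms of \(d\), and then
\begin{equation}\label{eq:size}
  \#\hocolim K_j=O\Bigl(\sum_{j_0<\dots<j_p}\#K_{j_0}\Bigr),
\end{equation}
where the sum is over all non-empty chains of \(J\).

\begin{lemma}\label{lem:glue}
  Suppose that each \(K_j\) is a partial nerve of \(G_j\), and that the poset
  \(J_y=\{j\mid y\in G_j\}\) is contractible for all \(y\in\bigcup_jG_j\). Then
  \(\hocolim K_j\) is a partial nerve of \(\bigcup_jG_j\).
\end{lemma}
\begin{proof}
  The fibre at \(y\) is the order complex of the pairs \((j,\sigma)\) with
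  \(\sigma\in K_j(y)\). Project this poset to \(J_y\). The preimage of
  \(\{j'\in J_y\mid j'\le j\}\) retracts onto the barycentric subdivision of
  \(K_j(y)\) through the order preserving map
  \((j',\sigma)\mapsto(j,\iota_{j'j}(\sigma))\ge(j',\sigma)\). These preimages
  are thus contractible, so the projection is a homotopy equivalence by
  Quillen's fibre lemma \cite[Proposition 1.6]{Quillen}.
\end{proof}

Let \((H_b)_{b\in S}\) be a finite family of closed halfspaces, with boundaries
\(h_b\) and opposite closed halfspaces \(H_b^-\). We write
\[
  P(S)=\bigcap_{b\in S}H_b^-,\qquad W(S)=\bigcup_{b\in S}H_b,\qquad
  H_\beta=\bigcap_{b\in\beta}H_b\quad(\beta\subseteq S).
\]
For a polytope \(F\) and \(S'\subseteq S\), let \(N(F,S',S)\) be the nerve of the
family \((F\cap P(S')\cap H_b)_{b\in S}\). We give its vertex \(b\) the larger
label \(F\cap H_b\). This is a version of the selective Delaunay complex of
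\cite{BE}, and the next proof resembles the line segment argument in \cite{BB}.

\begin{lemma}\label{lem:visible}
  If \(F\) meets \(P(S')\), then \(N(F,S',S)\) is a partial nerve of
  \(F\cap W(S)\).
\end{lemma}
\begin{proof}
  Put \(T=F\cap P(S')\) and let \(y\in F\cap W(S)\). By the nerve theorem, the
  fibre at \(y\) is homotopy equivalent to the union \(T_y\) of the sets
  \(T\cap H_b\) with \(y\in H_b\). If \(y\in T\), then \(T_y\) is star-shaped.

  Otherwise, for \(w\in T\) let \(r(w)\) be the last point of \(T\) on the segment
  from \(w\) to \(y\). This is where the segment first meets a hyperplane \(h_b\)
  with \(b\in S'\) and \(y\in\inter H_b\). Hence \(r\) is continuous,
  \(r\circ r=r\) and \(r(T)\subseteq T_y\). The segment from \(w\) to \(r(w)\)
  stays in \(T\), and in every halfspace that contains \(w\) and \(y\). So both
  \(T\) and \(T_y\) deformation retract onto \(r(T)\), and \(T_y\) is
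  contractible.
\end{proof}

\section{The Region Between Two Graphs}\label{sec:graphs}

Fix a \(d\)-simplex \(\Omega\subseteq\R{d}\) with rational vertices and with \(X\)
in its interior. For \(x\in X\) and non-empty \(S\subseteq X\), define
\[
  f_x(p)=|x|^2-2\langle x,p\rangle,\qquad f_S=\min_{x\in S}f_x,\qquad
  H_x=\{(p,z)\in\R{d}\times\R{}\mid z\ge f_x(p)\}.
\]
Then \(f_S(p)+|p|^2\) is the squared distance from \(p\) to \(S\). For continuous
functions \(g\le u\) on \(\Omega\), put
\[
  [g,u]=\{(p,z)\mid p\in\Omega,\ g(p)\le z\le u(p)\}.
\]
A \emph{model of} \((g,u)\) is a partial nerve \(K\) of \([g,u]\) together with a
subcomplex \(L\) that is a partial nerve of the graph \([u,u]\).

\begin{proposition}\label{prop:reduction}
  Suppose that for every \(\varepsilon>0\) there are functions \(g\le u\),
  uniformly within \(\varepsilon\) of \(f_X\) and \(f_A\) respectively, such that
  \((g,u)\) has a model with at most \(N\) simplices. Then
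  \((\Cech(X),\Cech(A))\) is equivalent to a filtered simplicial pair with at
  most \(N\) simplices.
\end{proposition}
\begin{proof}
  Let \(C_r=\{(p,z)\mid z+|p|^2\le r\}\), which is convex, and let
  \(\Omega_r(g)=\{p\in\Omega\mid g(p)+|p|^2\le r\}\). Vertical projection gives
  homotopy equivalences \([g,u]\cap C_r\to\Omega_r(g)\) and
  \([u,u]\cap C_r\to\Omega_r(u)\). Give each simplex of a model the value
  \(\min_{U_\sigma}(z+|p|^2)\). By \cref{lem:nerve}, the resulting filtered pair
  is equivalent to \((\Omega_r(g),\Omega_r(u))_r\).

  The set \(\Omega_{t^2}(f_X)\) is the union of the balls of radius \(t\) about
  \(X\), intersected with \(\Omega\). These convex sets have nerve
  \(\Cech_t(X)\), because nearest point projection to \(\Omega\) does not
  increase distances to \(X\). The functorial nerve theorem for closed convex
  covers \cite{BKRR} shows that \((\Omega_{t^2}(f_X),\Omega_{t^2}(f_A))_t\) is
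  equivalent to the \v{C}ech pair.

  Now let \(\varepsilon\to0\). Along a subsequence, the models have the same
  underlying pair \((K,L)\), and the value of each simplex \(\sigma\) converges
  to some \(r_\sigma\ge0\). Put \(K_t=\{\sigma\mid r_\sigma\le t^2\}\). Let
  \(0=\rho_0<\dots<\rho_l\) list \(0\), the \(r_\sigma\) and the squared
  filtration values of \(\Cech(X)\). Put \(\rho_{l+1}=\infty\) and pick
  \(r_j\in(\rho_j,\rho_{j+1})\). Take a model far enough along the subsequence
  that each interval \([r_j-\varepsilon,r_j+2\varepsilon]\) lies in
  \((\rho_j,\rho_{j+1})\), and that on these intervals its filtration agrees
  with the limit filtration. In the sequence
  \[
    \Omega_{r_j-\varepsilon}(f_X)\subseteq\Omega_{r_j}(g)\subseteq
    \Omega_{r_j+\varepsilon}(f_X)\subseteq\Omega_{r_j+2\varepsilon}(g),
  \]
  both composites of two consecutive inclusions are homotopy equivalences.
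  Hence so is the middle inclusion. The same holds for \(f_A\) and \(u\). Thus
  \((K,L)\) and the \v{C}ech pair are equivalent at the parameters
  \(\sqrt{r_j}\), naturally in \(j\). Both are constant for
  \(t^2\in[\rho_j,\rho_{j+1})\), so they are equivalent.
\end{proof}

By \cref{prop:reduction} we may perturb \(X\). Call \(X\) \emph{generic} if the
coordinates of its points are algebraically independent over \(\mathbb Q\). In
that case \(h_x\) contains no non-empty affine subspace defined over the field
generated by the other points. In particular, at most \(D\) of the hyperplanes
\(h_x\) meet in a point. We will often use the upper bound theorem
\cite{McMullen}: a polytope of fixed dimension \(e\) with \(n\) facets has
\(O(n^{\lfloor e/2\rfloor})\) faces.

For odd \(d\), the coupled alpha complex \cite{RB} is a model of the required
size. Indeed, let \(X\) be generic and take the nerve of the polytopes
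\[
  [f_A,f_A]\cap h_a\quad(a\in A),\qquad
  \{(p,z)\in[f_X,f_A]\mid f_x(p)=f_X(p)\}\quad(x\in X).
\]
This is a model of \((f_X,f_A)\). Each simplex determines a non-empty face of
the \((d+2)\)-polytope
\(\{(p,z,z')\mid p\in\Omega,\ -M\le z\le f_A(p),\ -M\le z'\le f_X(p)\}\), for
large \(M\). Each vertex of that polytope lies on the faces of at most
\(2^{2D}\) simplices. So there are \(O(n_X^{\lfloor(d+2)/2\rfloor})\) simplices,
which proves \cref{thm:main} for odd \(d\).

\section{The Plane}\label{sec:plane}

\begin{proposition}\label{prop:plane}
  Let \(P\) and \(Q\) be \(3\)-polytopes with \(P\subseteq\inter Q\). Suppose that
  \(P\) has at most \(n\) facets, that \(Q\) has at most \(n\) vertices, and that
  the planes of \(P\) and the vertices of \(Q\) are in general position. Then
  \(Q\setminus\inter P\) has a partial nerve with \(O(n)\) simplices, in which a
  subcomplex is a partial nerve of \(\partial Q\).
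\end{proposition}
\begin{proof}
  \emph{Two hierarchies.} We use the hierarchy \(Q=Q_0\supseteq Q_1\supseteq\cdots\)
  of Dobkin and Kirkpatrick \cite{DK}. The polytope \(Q_{i+1}\) is the convex
  hull of the vertices of \(Q_i\) that remain after deleting a fixed fraction
  of them, chosen pairwise non-adjacent and of bounded degree. Once boundedly
  many vertices are left, we keep \(Q_{i+1}=Q_i\). Each deleted vertex sees
  \(O(1)\) facets of \(Q_{i+1}\). The cones over these facets, together with
  \(\partial Q_{i+1}\), form a triangulation \(\mathcal C_i\) of
  \(Q_i\setminus\inter Q_{i+1}\) that contains \(\partial Q_i\). Each component
  of \(Q_i\setminus Q_{i+1}\) is covered by the cones at one deleted vertex.

  Write \(P=P(S_0)\), with one halfspace for each facet. Given \(S_i\), put
  \(P_i=P(S_i)\). Its facet graph is planar, so we can obtain \(S_{i+1}\) by
  deleting at least a sixth of the facets, pairwise non-adjacent. We stop when
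  \(S_k=\emptyset\), so \(k=O(\log n)\). The \emph{caps} \(P_{i+1}\cap H_b\), for
  \(b\in S_i\setminus S_{i+1}\), are pairwise disjoint. Otherwise, by general
  position, two caps would share a point lying on none of the planes. The
  facets of \(P_i\) visible from that point would be at least two in number and
  all deleted. But they form a connected set, by \cref{lem:visible} applied to
  a large box.

  Let \(n_i\) be \(|S_i|\) plus the number of vertices of \(Q_i\). Then
  \(\sum_{i\le k}n_i=O(n)\).

  \emph{The construction.} Let \(S'\subseteq S\subseteq S_0\). For a simplex
  \(F\), let \(\Lambda(F,S)\) be the nerve of the faces of \(F\) that miss
  \(P(S)\), each labelled by itself. Then \(\Lambda(F,S)\star N(F,S',S)\) is a
  partial nerve of \(F\cap W(S)\). If \(F\) misses \(P(S)\), this holds because
  every fibre is a cone with apex \(F\). Otherwise it follows from
  \cref{lem:visible}. These complexes increase with \(F\). For a geometric
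  simplicial complex \(\mathcal C\), put
  \[
    \Far(\mathcal C,S',S)=\hocolim_{F\in\mathcal C}\,
    \bigl(\Lambda(F,S)\star N(F,S',S)\bigr).
  \]
  The faces containing a given point have a least element, so by
  \cref{lem:glue} this is a partial nerve of \(|\mathcal C|\cap W(S)\). Let
  \(\Near(T,S',S)\) be the full nerve of the polytopes
  \((T\cap P(S')\cap H_b)_{b\in S}\), labelled by these polytopes. Define
  \begin{align*}
    Z_i&=\Far(\partial Q_i,S_i,S_i)\star\Near(Q_i,S_i,S_i),\\
    M_i&=\Far(\mathcal C_i,S_{i+1},S_i)\star\Near(Q_i,S_{i+1},S_i).
  \end{align*}
  The inclusions of complexes form a zigzag of morphisms
  \begin{equation}\label{eq:zigzag}
    Z_0\to M_0\leftarrow Z_1\to M_1\leftarrow\dots\to M_{k-1}\leftarrow Z_k.
  \end{equation}

  Put \(G_i=Q_i\cap W(S_i)\) and \(O_i=(\inter Q_i)\setminus P_i\). Both
  sequences decrease, \(O_i\subseteq G_i\), and \(G_k=\emptyset\). The complex
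  \(Z_i\) is a partial nerve of \(G_i\setminus O_i\), and \(M_i\) is a partial
  nerve of \(G_i\setminus O_{i+1}\). For \(y\in G_0\), let \(a\) be the last index
  with \(y\in G_a\) and let \(c\le a+1\) be the first with \(y\notin O_c\). Then
  \(y\) is covered by \(Z_i\) exactly for \(c\le i\le a\), and by \(M_i\) exactly
  for \(c-1\le i\le a\). These terms form a non-empty segment of
  \eqref{eq:zigzag}. By \cref{lem:glue}, the homotopy colimit of
  \eqref{eq:zigzag} is a partial nerve of \(G_0=Q\setminus\inter P\). It contains
  the barycentric subdivision of \(\Far(\partial Q,S_0,S_0)\), which is a partial
  nerve of \(\partial Q\).

  \emph{The size.} By \eqref{eq:size}, it remains to show that
  \(\#M_i=O(n_i)\). Write \(N_i(T)=N(T,S_{i+1},S_i)\). Consider a simplex of
  \(M_i\) with non-empty far part. The faces of \(\mathcal C_i\) that occur in it
  lie in one maximal simplex \(\Delta\). The halfspaces that occur in it form a
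  simplex of \(N_i(\Delta)\) or the empty set. This is clear if the near part is
  empty, and otherwise it holds because the label lies in
  \(\Delta\cap P_{i+1}\). Given \(\Delta\) and these halfspaces, \(O(1)\)
  possibilities remain. Hence
  \[
    \#M_i=O\Bigl(\#N_i(Q_i)+\sum_\Delta\bigl(1+\#N_i(\Delta)\bigr)\Bigr).
  \]

  Let \(v(\cdot)\) count vertices. For \(\beta\in N_i(T)\), take a vertex \(w\) of
  \(T\cap P_{i+1}\cap H_\beta\). The caps are disjoint, so \(\beta\) has at most
  one element \(b\notin S_{i+1}\), and then \(P_{i+1}\cap h_b=P_i\cap h_b\). If
  there is such a \(b\) and \(w\in h_b\), then \(w\) is a vertex of \(T\cap P_i\).
  Otherwise \(w\) is a vertex of \(T\cap P_{i+1}\). A point of \(P_{i+1}\) lies in
  at most four halfspaces of \(S_i\). Therefore
  \[
    \#N_i(T)=O\bigl(v(T\cap P_i)+v(T\cap P_{i+1})\bigr).
  \]
  For \(T=Q_i\) this is \(O(n_i)\) by Euler's formula.

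  For \(T=\Delta\) and \(j\in\{i,i+1\}\), each vertex of \(\Delta\cap P_j\) lies on
  an edge of \(\Delta\) or of \(P_j\), and each edge accounts for at most two
  vertices. So it suffices to see that an edge \(e\) of \(P_j\) meets \(O(1)\)
  maximal simplices of \(\mathcal C_i\). By general position, \(e\) meets
  \(\partial Q_{i+1}\) in at most two points, both interior to triangles. By
  convexity, \((e\cap Q_i)\setminus Q_{i+1}\) has at most two components, and
  each is covered by the \(O(1)\) cones at one deleted vertex.
\end{proof}

To apply this for \(d=2\), take triangles \(\Omega'\) and \(\Omega''\) with
\(\Omega\subseteq\inter\Omega'\) and \(\Omega'\subseteq\inter\Omega''\). Choose
\(M\) with \(|f_x|<M-2\) on \(\Omega''\) for all \(x\in X\), and for
\(0<\varepsilon<1\) put
\begin{align*}
  P&=\{(p,z)\mid p\in\Omega',\ -M\le z\le f_X(p)\},\\
  Q&=\{(p,z)\mid p\in\Omega'',\ -2M\le z\le f_A(p)+\varepsilon/2\}.
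\end{align*}
Then \(P\subseteq\inter Q\), and both polytopes have \(O(n_X)\) faces. Perturb the
planes of \(P\) and the vertices of \(Q\) slightly into general position. Over
\(\Omega\), the upper boundaries are now graphs of functions \(g<u\) within
\(\varepsilon\) of \(f_X\) and \(f_A\). Intersecting the labels from
\cref{prop:plane} with \(\Omega\times[1-M,\infty)\) gives a model of \((g,u)\)
with \(O(n_X)\) simplices. By \cref{prop:reduction}, \cref{thm:main} holds for
\(d=2\).

\section{Even Dimensions}\label{sec:even}

Let \(d=2m\), so that \(D=2m+1\), and let \(X\) be generic. We pass from \(A\) to
\(X\) by adding batches of points. The key fact is that in \(\R{D}\) a hyperplane
can meet on the order of \(n^m\) faces of a simple polytope with \(n\) facets,
whereas an affine subspace of codimension two meets only \(O(n^{m-1})\). We pay
the full cost of a batch only on the faces that meet two of its hyperplanes in
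a common point. This allows very large batches.

Given \(R\subseteq X\), call a polytope \emph{crossed} if it meets
\(h_b\cap h_{b'}\) for some distinct \(b,b'\in R\). Faces of uncrossed polytopes
are uncrossed. Let \(\ch(F)\) be the number of chains of non-empty faces of
\(F\) whose largest member is \(F\).

\begin{lemma}\label{lem:uncrossed}
  Let \(\mathcal F\) be a polytopal complex of dimension at most \(d\) in
  \(\R{D}\). To each uncrossed \(F\in\mathcal F\) one can assign a simplicial
  complex \(L_F\) with vertices in \(R\) such that:
  \begin{enumerate}
  \item \(L_{F'}\subseteq L_F\) for every face \(F'\) of \(F\);
  \item with the labels \(F\cap H_b\), it is a partial nerve of \(F\cap W(R)\);
  \item its simplices have at most \(2D\) vertices, and \(\#L_F=O(\ch(F))\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose an inclusion-minimal \(\kappa(F)\subseteq R\) whose halfspaces cover
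  \(F\cap W(R)\). We claim that either \(|\kappa(F)|\le2\) or the sets
  \(F\cap H_b\), for \(b\in\kappa(F)\), are pairwise disjoint. Suppose that those
  of \(b\) and \(b'\) meet. By minimality, neither contains the other. If some
  point of \(F\) lay in neither, then all four patterns of membership in \(H_b\)
  and \(H_{b'}\) would occur in \(F\). By convexity, \(F\cap h_b\) would have a
  point in \(H_{b'}\) and a point outside it, and \(F\) would be crossed. Hence
  \(F\subseteq H_b\cup H_{b'}\) and \(\kappa(F)=\{b,b'\}\), proving the claim.

  By induction on \(\dim F\), let \(L_F\) consist of the non-empty sets
  \(\beta=\beta'\cup\beta''\) with \(F\cap H_\beta\ne\emptyset\), where
  \(\beta''\subseteq\kappa(F)\) and \(\beta'\) is empty or belongs to \(L_{F'}\)
  for a proper face \(F'\). Property (1) is immediate. The fibre at
  \(y\in F\cap W(R)\) is a cone, with apex any \(b\in\kappa(F)\) for which
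  \(y\in H_b\). This gives (2).

  By the claim \(|\beta''|\le2\), so \(|\beta|\le2(\dim F+1)\le2D\). Each
  non-empty \(\beta'\) admits at most four choices of \(\beta''\). This is clear
  if \(|\kappa(F)|\le2\). In the other case, the convex set \(F\cap H_{\beta'}\)
  is covered by the disjoint closed sets \(F\cap H_b\) and so meets only one of
  them. For empty \(\beta'\) there are at most \(3v(F)\) choices, since every
  non-empty \(F\cap H_b\) contains a vertex of \(F\). Thus
  \(\#L_F\le3v(F)+4\sum_{F'}\#L_{F'}\), summed over the proper faces. Since
  \(\ch(F)=1+\sum_{F'}\ch(F')\ge v(F)\), induction gives (3).
\end{proof}

Let \(\Theta=\Omega\times[-M,M]\), where \(M\) is an integer with \(|f_x|<M\) on
\(\Omega\) for all \(x\in X\). For non-empty \(Y\subseteq X\), the graph
\(\Sigma(Y)=[f_Y,f_Y]\) is a union of faces of the simple polytope
\(\Theta\cap P(Y)\). Let \(\Sd(Y)\) be the order complex of these faces, each
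labelled by itself. It is a partial nerve of \(\Sigma(Y)\).

For \(S\subseteq X\), triangulate \(\Theta\cap P(S)\) by its \emph{bottom-vertex
  triangulation}: recursively, cone each face from its lexicographically
smallest vertex. Let \(\mathcal T(S)\) be the set of \(D\)-simplices. It has
\(O((1+|S|)^m)\) elements. For \(c\in\mathcal T(S)\) and \(Z\subseteq X\), put
\[
  Z_c=\{x\in Z\setminus S\mid H_x\cap c\ne\emptyset\}.
\]

\begin{proposition}\label{prop:batch}
  Let \(S\subseteq Y\subseteq Y'\subseteq X\) with \(Y\ne\emptyset\), and let
  \(R=Y'\setminus Y\). Put \(\lambda_c=1+|Y'_c|\), \(k_c=1+|R_c|\) and
  \(q=3D+2\). Then \([f_{Y'},f_Y]\) has a partial nerve of bounded dimension
  that contains \(\Sd(Y)\) and \(\Sd(Y')\) and has
  \[
    O\Bigl(\sum_{c\in\mathcal T(S)}\bigl(\lambda_c^m+k_c^{qm}\bigr)\Bigr)
  \]
  simplices.
\end{proposition}
\begin{proof}
  \emph{The construction.} Let \(\mathcal F\) be the polytopal complex of
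  non-empty intersections of a face of \(\Sigma(Y)\) with a face of the
  triangulation. It subdivides \(\Sigma(Y)\). Put \(T=\Theta\cap P(Y)\). For
  uncrossed \(F\in\mathcal F\), take \(L_F\) from \cref{lem:uncrossed}.

  Now let \(F\) be a crossed member of \(\mathcal F\), or let \(F=T\). For
  \(b\in R\) we use a vertex \(b\) labelled \(F\cap H_b\) and a vertex \(b^*\)
  labelled \(F\cap V_b\), where
  \[
    V_b=\{(p,z)\in H_b\mid f_b(p)=f_R(p)\}.
  \]
  The convex sets \(V_b\) cover \(W(R)\), and at most \(D\) of them meet in a
  point. Let \(L_F\) consist of all non-empty sets of these vertices that have
  non-empty label and at most \(2D\) unstarred elements. Its fibre at a point
  of \(F\cap W(R)\) is a join with a non-empty simplex of starred vertices.
  Hence \(L_F\) is a partial nerve of \(F\cap W(R)\). A polytope that contains a
  crossed one is crossed, so the complexes \(L_F\) increase with
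  \(F\in\mathcal F\cup\{T\}\).

  Let \(J\) be the disjoint union of \(\mathcal F\), \(\{T\}\) and the set of faces
  \(E\) of \(\Sigma(Y)\). Order the first and last parts by inclusion, and put
  \(F\le T\) for all \(F\in\mathcal F\) and \(F\le E\) when \(F\subseteq E\). Assign
  \(L_F\) to \(F\), \(L_T\) to \(T\), and a single vertex labelled \(E\) to \(E\). The
  morphisms are inclusions and constant maps. Each non-empty \(J_y\) has a
  least element:
  \begin{itemize}
  \item the smallest \(F\in\mathcal F\) containing \(y\), if
    \(y\in\Sigma(Y)\cap W(R)\);
  \item the smallest \(E\) containing \(y\), if \(y\in\Sigma(Y)\setminus W(R)\);
  \item \(T\), if \(y\notin\Sigma(Y)\).
  \end{itemize}
  By \cref{lem:glue}, the homotopy colimit \(K\) is a partial nerve of
  \(\Sigma(Y)\cup(T\cap W(R))=[f_{Y'},f_Y]\). It contains \(\Sd(Y)\). The required
  complex is \(K\star\Sd(Y')\).

  \emph{The size of \(K\).} Fix \(c\in\mathcal T(S)\). By genericity, each of
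  \(c\cap P(Y)\) and \(c\cap P(Y')\) is empty or a simple polytope with at most
  \(D+\lambda_c\) facets. Each of their points therefore lies in at most \(2^D\)
  faces, and they have \(O(\lambda_c^m)\) chains of faces.

  We use \eqref{eq:size}. Charge a chain of \(J\) that starts in \(\mathcal F\) to
  a simplex \(c\) containing its largest member in \(\mathcal F\). All its members
  in \(\mathcal F\) are then faces of \(c\cap P(Y)\). Given \(c\) and the least
  member \(F\), there are \(O(1)\) such chains. By \cref{lem:uncrossed}, the
  uncrossed \(F\) contribute \(O(\lambda_c^m)\) in total.

  A crossed face of \(c\cap P(Y)\) contains a vertex of one of the polytopes
  \(c\cap P(Y)\cap h_b\cap h_{b'}\) with distinct \(b,b'\in R_c\). There are at
  most \(k_c^2\) such polytopes. Each has dimension at most \(2m-1\), and so has
  \(O(\lambda_c^{m-1})\) vertices. Hence there are \(O(k_c^2\lambda_c^{m-1})\)
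  crossed faces. For each of them \(\#L_F=O(k_c^{3D})\), since a simplex has at
  most \(3D\) vertices, all indexed by \(R_c\). The crossed faces thus contribute
  \[
    O(k_c^q\lambda_c^{m-1})=O(\lambda_c^m+k_c^{qm}).
  \]

  The label of any simplex of \(L_T\) meets some \(c\), so
  \(\#L_T=O(\sum_ck_c^{3D})\). The chains that start at a face \(E\) form
  \(\Sd(Y)\). Every vertex of \(\Sigma(Y)\) is a vertex of some \(c\cap P(Y)\), so
  \(\#\Sd(Y)=O(\sum_c\lambda_c^m)\). The same bound holds for \(\Sd(Y')\).

  \emph{The size of the join.} Consider a simplex of \(K\star\Sd(Y')\) with
  vertices in both factors, and let \(U\subseteq P(Y')\) be its label. Choose
  \(c\) containing the largest member of \(\mathcal F\) that occurs in the
  simplex. If none occurs, choose any \(c\) that meets \(U\). For \(b\in R\) we
  have
  \[
    H_b\cap P(Y')=V_b\cap P(Y')=h_b\cap P(Y').
  \]
  So \(U\cap c\) is a non-empty intersection of faces of \(c\cap P(Y')\), and it
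  contains a vertex \(w\) of that polytope. The point \(w\) lies in \(O(1)\) faces
  of each of \(c\cap P(Y)\), \(\Sigma(Y)\) and \(\Sigma(Y')\), and in \(O(1)\) of the
  sets \(H_b\) and \(V_b\). Therefore \(c\) and \(w\) determine the simplex up to
  \(O(1)\) choices. There are \(O(\sum_c\lambda_c^m)\) such simplices.
\end{proof}

We choose the batches at random. A simplex of \(\mathcal T(S)\) is determined by
the boundedly many hyperplanes through its vertices. It occurs exactly when
these are present and no hyperplane of \(S\) cuts it \cite{Clarkson}. The moment
bound of Clarkson and Shor \cite{ClSh} therefore applies, in the following
form. Let \(1\le s\le|Z|\), and let \(S\) be the union of a uniformly random
\(s\)-element subset of \(Z\) and a fixed set of at most \(s\) points outside
\(Z\). Then, for each fixed positive integer \(e\),
\begin{equation}\label{eq:moments}
  \mathbb E\sum_{c\in\mathcal T(S)}(1+|Z_c|)^e=O\bigl(s^m(|Z|/s)^e\bigr).
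\end{equation}

\begin{theorem}\label{thm:even}
  The pair \((f_X,f_A)\) has a model with
  \(O(n_X^m+n_A^m\log\log(n_A+2))\) simplices.
\end{theorem}
\begin{proof}
  Order \(A\) and \(B=X\setminus A\) independently and uniformly at random. Let
  \(A^{s}\) and \(B^{s}\) consist of their first \(s\) points, or of all points if
  there are fewer. Define
  \[
    s_0=0,\qquad s_1=1,\qquad
    s_{j+1}=\bigl\lceil s_j\max\{2,(n_A/s_j)^{1/q}\}\bigr\rceil,
  \]
  and stop at the first \(l\) with \(s_l\ge|B|\). Put \(Y_j=A\cup B^{s_j}\), so
  that \(Y_0=A\) and \(Y_l=X\). If \(l=0\), then \(\Sd(A)\) is the required model.
  Otherwise let \(M_j\) be the complex of \cref{prop:batch} for
  \(S=A^{s_j}\cup B^{s_j}\), \(Y=Y_j\) and \(Y'=Y_{j+1}\). Consider the zigzag
  \[
    \Sd(Y_0)\to M_0\leftarrow\Sd(Y_1)\to\dots\to M_{l-1}\leftarrow\Sd(Y_l).
  \]
  The functions \(f_{Y_j}\) decrease with \(j\), so the terms that cover a given
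  point form a segment of the zigzag. By \cref{lem:glue}, the homotopy colimit
  is a partial nerve of \([f_X,f_A]\). Together with the subdivided copy of
  \(\Sd(A)\) it is a model of \((f_X,f_A)\), and it has \(O(\sum_j\#M_j)\)
  simplices.

  For \(j=0\) there are \(O(1)\) simplices \(c\), each with \(k_c\le2\), so
  \(\#M_0=O(n_A^m)\). Let \(j\ge1\), and write \(s=s_j\) and \(s'=s_{j+1}\). Since
  \(\lambda_c=|A_c|+k_c\), we have
  \[
    \#M_j=O\Bigl(\sum_c(1+|A_c|)^m+\sum_ck_c^{qm}\Bigr).
  \]
  If \(s\le n_A\), condition on \(B^s\) and apply \eqref{eq:moments} with
  \(Z=A\). The first sum then has expectation \(O(n_A^m)\). If \(s>n_A\), every
  \(A_c\) is empty and the first sum is \(O(s^m)\). For the second sum, condition
  on \(A^s\) and on the unordered set \(B^{s'}\), and apply \eqref{eq:moments}
  with \(Z=B^{s'}\). Its expectation is \(O(s^m(s'/s)^{qm})\). By the choice of
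  \(s'\), it follows that
  \[
    \mathbb E\,\#M_j=O\bigl(\max\{n_A,s_j\}^m\bigr).
  \]

  For \(j\ge1\) we have \(s_{j+1}\ge2s_j\) and
  \(n_A/s_{j+1}\le(n_A/s_j)^{1-1/q}\). Hence only \(O(1+\log\log(n_A+2))\)
  indices satisfy \(s_j\le n_A\). The other indices \(j<l\) have \(s_j<|B|\), so
  they contribute a geometric sum of order \(n_X^m\). The expected size is
  therefore within the stated bound, and some choice of the two orders attains
  it.
\end{proof}

Since generic sets are dense, \cref{thm:even} and \cref{prop:reduction} give the
bound for even \(d\ge4\) and arbitrary \(X\). All cases of \cref{thm:main} are
now proved.

\begin{thebibliography}{99}

\bibitem{BB} N.~Blaser and M.~Brun. Relative persistent homology.
  arXiv:1911.07484, 2019.

\bibitem{RB} Y.~Reani and O.~Bobrowski. A coupled alpha complex.
  arXiv:2105.08113, 2021.

\bibitem{AKLL} \'A.~J. Alonso, M.~Kerber, T.~Lam and M.~Lesnick. Delaunay
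  bifiltrations of functions on point clouds. arXiv:2310.15902, 2023.

\bibitem{CDES} S.~Cultrera di Montesano, O.~Draganov, H.~Edelsbrunner and
  M.~Saghafian. Chromatic alpha complexes. \emph{Foundations of Data Science}
  8:30--62, 2026.

\bibitem{NCBJ} A.~Natarajan, T.~Chaplin, A.~Brown and M.-J. Jimenez. Morse
  theory for chromatic Delaunay triangulations. arXiv:2405.19303, 2024.

\bibitem{BCDES} R.~Biswas, S.~Cultrera di Montesano, O.~Draganov,
  H.~Edelsbrunner and M.~Saghafian. On the size of chromatic Delaunay mosaics.
  \emph{Discrete Comput. Geom.}, 2025. arXiv:2212.03121.

\bibitem{EP} H.~Edelsbrunner and J.~Pach. Maximum Betti numbers of \v{C}ech
  complexes. arXiv:2310.14801, 2023.

\bibitem{Bern} M.~Bern. Compatible tetrahedralizations. \emph{Fund. Inform.}
  22:371--384, 1995.

\bibitem{CS} B.~Chazelle and N.~Shouraboura. Bounds on the size of
  tetrahedralizations. \emph{Discrete Comput. Geom.} 14:429--444, 1995.

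\bibitem{ClSh} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in
  computational geometry, II. \emph{Discrete Comput. Geom.} 4:387--421, 1989.

\bibitem{Smale} S.~Smale. A Vietoris mapping theorem for homotopy. \emph{Proc.
    Amer. Math. Soc.} 8:604--610, 1957.

\bibitem{Quillen} D.~Quillen. Homotopy properties of the poset of nontrivial
  \(p\)-subgroups of a group. \emph{Adv. Math.} 28:101--128, 1978.

\bibitem{BE} U.~Bauer and H.~Edelsbrunner. The Morse theory of \v{C}ech and
  Delaunay complexes. \emph{Trans. Amer. Math. Soc.} 369:3741--3762, 2017.

\bibitem{BKRR} U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle. A unified view on the
  functorial nerve theorem and its variations. \emph{Expo. Math.} 41:125503,
  2023.

\bibitem{McMullen} P.~McMullen. The maximum numbers of faces of a convex
  polytope. \emph{Mathematika} 17:179--184, 1970.

\bibitem{DK} D.~P. Dobkin and D.~G. Kirkpatrick. A linear algorithm for
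  determining the separation of convex polyhedra. \emph{J. Algorithms}
  6:381--392, 1985.

\bibitem{Clarkson} K.~L. Clarkson. A randomized algorithm for closest-point
  queries. \emph{SIAM J. Comput.} 17:830--847, 1988.

\end{thebibliography}

\end{document}
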